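# Simplicity and automorphisms of Chayet–Garibaldi algebras in every characteristic other than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chayet and Garibaldi attached a simple commutative algebra to each simple algebraic group in characteristic zero or large characteristic. They showed that in types $F_4$ and $E_8$ its automorphism group is the original group. We prove that their construction gives a central simple algebra for every quadratic Lie algebra over every field of characteristic not 2. For simple groups of classical and exceptional type we determine the automorphism group scheme at every nonzero level, excluding only $A_1$ and, in characteristic 3, $A_2$ and $G_2$. It is the automorphism group scheme of the adjoint group, with exactly two exceptions: $A_2$ and $B_2$ at level one. We also determine exactly when the level-one algebra has a unit.

## 1. Introduction

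Let $k$ be a field of characteristic $p\ne2$, where $p=0$ is allowed. A *quadratic Lie algebra* is a nonzero finite-dimensional Lie algebra $\mathfrak g$ with a nondegenerate invariant symmetric bilinear form $\kappa=(\ ,\ )$. Define $s\colon S^2\mathfrak g\to\operatorname{End}\mathfrak g$ by
$$s(xy)z=\tfrac12\big([x,[y,z]]+[y,[x,z]]\big)+(x,z)y+(y,z)x.\tag{1}$$
The *Chayet–Garibaldi algebra* $A(\mathfrak g,\kappa)$ is the image of $s$, with the commutative product
$$s(x^2)\diamond s(y^2)=s(x\cdot\operatorname{ad}_y^2x)+s(y\cdot\operatorname{ad}_x^2y)+s([x,y]^2)+2(x,y)s(xy).\tag{2}$$
This general form of the construction of [CG] is due to De Medts and Olyslager [DMO].

Let $G$ be an absolutely simple adjoint group over $k$, with simply connected cover $\tilde G$, Coxeter number $\mathsf h$ and dual Coxeter number $\mathsf h^\vee$. The Lie algebra of $\tilde G$ carries the reduced Killing form $\kappa_0$. It is obtained by dividing the Killing form of the Chevalley $\mathbb Z$-form by $2\mathsf h^\vee$ (see [GN]), followed by base change and descent. For a *level* $\ell\in k^\times$ put
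$$\mathfrak g=\operatorname{Lie}(\tilde G)/\operatorname{rad}\kappa_0,\qquad A(G,\ell)=A(\mathfrak g,\ell\kappa_0).$$
The algebra of [CG] is $A(G,1)$, under the hypothesis that $p=0$ or $p\ge\mathsf h+2$.

### Previous results

Under that hypothesis, Chayet and Garibaldi show that $A(G,1)$ is unital and simple and has a nondegenerate associative form. For classical types their proof of simplicity goes through [CG, Prop. 7.2], which needs a bound on $p$ that is cubic in the rank. A closely related construction for simply laced types is in [DMVC].

Garibaldi and Guralnick [GG] showed that $E_8$ is the automorphism group of the invariant product on its 3875-dimensional module. Using [GG], Chayet and Garibaldi prove that $\mathbf{Aut}\,A(G,1)=G$ in types $F_4$ and $E_8$, and that the identity component is $G$ in type $E_6$. In type $A_2$ they find an orthogonal group in eight variables [CG, §9 and Ex. 10.9]. Desmet settled types $G_2$ and $E_7$ and studied type $E_6$ further [D1, D2, D3], at level one and with restrictions on $p$.

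De Medts and Olyslager realize $A(\mathfrak g,\kappa)$ inside an affine vertex algebra and show that it is unital if and only if it contains $\mathrm{id}_{\mathfrak g}$ [DMO]. Idempotents and fusion laws are studied in [DO] and in Desmet's thesis, which I know only through [DO] and [GS, §6.6].

### New results

**Theorem A.** *For every quadratic Lie algebra $(\mathfrak g,\kappa)$ over a field of characteristic not 2, the algebra $A(\mathfrak g,\kappa)$ is central simple.*

In particular $\mathfrak g$ may be solvable, decomposable, or simple of non-classical type.

Call $G$ *admissible* if it is not of type $A_1$ and, when $p=3$, not of type $A_2$ or $G_2$. In the excluded cases $A(G,1)=k$ (see §7). We write $(A_2,1)$ and $(B_2,1)$ for those types at level one.

**Theorem B.** *Let $G$ be admissible and $\ell\in k^\times$. The natural homomorphism*
$$\mathbf{Aut}(G)\longrightarrow\mathbf{Aut}\,A(G,\ell)$$
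*is an isomorphism of group schemes, except precisely in the cases $(A_2,1)$ and $(B_2,1)$. In the case $(B_2,1)$ the target is $G\times\mathbb Z/2$.*

**Corollary C.** *Let $G,G'$ be admissible, and suppose that neither $(G,\ell)$ nor $(G',\ell')$ is $(A_2,1)$.*

1. *$A(G,\ell)\cong A(G',\ell')$ if and only if $G\cong G'$ and $\ell=\ell'$.*
2. *If $(G,\ell)$ is not $(B_2,1)$ either, then every twisted form of $A(G,\ell)$ is isomorphic to $A(G'',\ell)$ for a twisted form $G''$ of $G$, unique up to isomorphism.*

**Theorem D.** *The algebra $A(G,1)$ is unital, except precisely when*

- *$G$ has type $F_4$ or $G_2$ and $p=5$, or*
- *$G$ has type $C_n$ and $p\ge5$ divides $n+2$.*

*In type $E_8$ it has dimension 3876 for every $p\neq2$.*

The proofs use no tables of representations, no classification of subgroups, and no computer. They rest on the idempotents $s(x^2)/2(x,x)$. Their Peirce decomposition forces every derivation $D$ to satisfy $Ds(x^2)=2s(x\cdot f(x))$ for a rational map $f$ on $\mathfrak g$. This map is regular in codimension one, and hence linear.

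The construction commutes with field extension, so **we assume that $k$ is algebraically closed** unless stated otherwise.

## 2. Basic identities

Let $A=A(\mathfrak g,\kappa)$. Its elements are self-adjoint operators on $\mathfrak g$, and the $s(x^2)$ span it. Put $\rho(y)a=[\operatorname{ad}_y,a]$, so that
$$\rho(y)s(xz)=s([y,x]z)+s(x[y,z]).$$

We recall two formulas from [CG, DMO], with proofs. The first is
$$a\diamond s(y^2)=\tfrac12\rho(y)^2a+s(y\cdot a(y)).\tag{3}$$
For $a=s(x^2)$, the right side of (3) expands to the right side of (2). The former is linear in $a$, and the latter is symmetric in $x$ and $y$. So $\diamond$ is well defined and (3) holds.

Similarly, $(s(x^2)y,y)=2(x,y)^2-([x,y],[x,y])$ is symmetric in $x$ and $y$. Therefore
$$\tau(a,s(yz))=(a(y),z)\tag{4}$$
defines a symmetric bilinear form on $A$. It is visibly nondegenerate. By equivariance, each $\rho(y)$ is a derivation of $A$ and is skew for $\tau$. The expression
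$$\tau(a\diamond s(y^2),b)=\tfrac12\tau(\rho(y)^2a,b)+(a(y),b(y))$$
is symmetric in $a$ and $b$. So $\tau$ is associative, that is, all multiplication operators $L_a$ are self-adjoint.

Call $x$ *anisotropic* if $(x,x)\ne0$. For such $x$ put
$$u_x=\frac{s(x^2)}{2(x,x)},\qquad M_x=s(x\cdot\mathfrak g).$$
Such elements $u_x$ appear in [CG, Ex. 4.9].

**Lemma 2.1.** *The element $u=u_x$ is an idempotent, with $\tau(u,u)=\frac12$ and $\rho(x)u=0$. The space $M_x$ is stable under $\rho(x)$ and $L_u$, and:*

1. *$M_x=ku\oplus s(x\cdot x^\perp)$, and $L_u$ acts on the two summands by $1$ and $\frac12$;*
2. *on $A/M_x$ the operator $L_u$ equals $\rho(x)^2/4(x,x)$.*

*Proof.* By (1), $s(xy)x=-\frac12\operatorname{ad}_x^2y+(x,x)y+(x,y)x$. Also $\rho(x)s(xy)=s(x[x,y])$. So (3) gives
$$s(xy)\diamond s(x^2)=(x,x)s(xy)+(x,y)s(x^2).$$
This shows that $u$ is idempotent and proves part 1. Part 2 is (3), and the value of $\tau(u,u)$ follows from (4). ∎

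## 3. Proof of Theorem A

**Step 1. The only $\rho(\mathfrak g)$-stable ideals are $0$ and $A$.** We adapt a familiar argument about primitive idempotents in axial algebras; compare [KMS].

Suppose $I$ is another such ideal. Then $I$ and $I^\perp$ are proper subspaces. So we can choose an anisotropic $x$ such that $u=u_x$ lies in neither, since these are three nonempty open conditions on $x$.

The operators $\rho(x)$ and $L_u$ commute. Decompose $A$ into their joint generalized eigenspaces, and let $E$ be the one for the pair of eigenvalues $(0,1)$. By Lemma 2.1(2), $E$ maps to zero in $A/M_x$. Hence $E=ku$ by Lemma 2.1(1).

Every other joint generalized eigenspace lies in the image of $\rho(x)$ or of $L_u-1$, and so is orthogonal to $u$. The ideal $I$ is the sum of its intersections with the joint generalized eigenspaces, and $I\cap E=0$. Thus $u\in I^\perp$, a contradiction.

**Step 2. Reduction to the centroid.** We use Block's theorem [Bl]:

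> Let $A$ be a finite-dimensional, not necessarily associative, algebra with $A^2\neq0$ and with no nonzero proper ideal stable under all derivations. Then either $A$ is simple, or $p>0$ and $A\cong S\otimes\Gamma$, where $S$ is simple and $\Gamma=k[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$ with $n\ge1$.

Assume the second alternative. Since $k$ is algebraically closed, the multiplication operators of $A$ generate $\operatorname{End}(S)\otimes\Gamma$. So $\Gamma$ is the centroid of $A$, and $\partial_x\gamma=[\rho(x),\gamma]$ defines a Lie homomorphism $\partial\colon\mathfrak g\to\operatorname{Der}\Gamma$.

Let $\mathfrak m$ be the maximal ideal of $\Gamma$ and let $x$ be anisotropic. The idempotent $u=u_x$ is not in the nilpotent ideal $\mathfrak mA$. As $A$ is free over $\Gamma$, the map $\gamma\mapsto\gamma u$ is injective.

We have $L_u(\gamma u)=\gamma u$ and $\rho(x)(\gamma u)=(\partial_x\gamma)u$. By Lemma 2.1(2), the element $(\partial_x^2\gamma-4(x,x)\gamma)u$ lies in $M_x$. It is fixed by $L_u$, so it lies in $ku$. Therefore
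$$\partial_x^2=4(x,x)\quad\text{on }\Gamma/k.\tag{5}$$
By density this holds for all $x$. Polarizing (5) and using the nondegeneracy of $\kappa$ shows that $\partial$ is injective. Since $\partial_x$ kills $k$, (5) also gives $\partial_x^3=4(x,x)\partial_x$.

**Step 3. The contradiction.** By Step 1, $\mathfrak mA$ is not $\rho(\mathfrak g)$-stable. So some anisotropic $x$ satisfies $\partial_x\mathfrak m\not\subseteq\mathfrak m$. Write $\mu^2=4(x,x)$. By (5), the eigenspace decomposition for $\partial_x$ is
$$\Gamma=k\oplus\Gamma_\mu\oplus\Gamma_{-\mu}.$$
If both $\Gamma_{\pm\mu}$ lay in $\mathfrak m$, their sum would equal $\mathfrak m$, which is not stable. So, after changing the sign of $\mu$, the space $\Gamma_\mu$ contains a unit $t$. Then $\Gamma_\mu=kt$ and $\Gamma_{-\mu}=kt^{-1}$. Hence $\dim\Gamma=3$, so $p=3$ and $\dim\mathfrak g\le\dim\operatorname{Der}\Gamma=3$.

Now let $x$ be any anisotropic element. In characteristic 3 we have $(\operatorname{ad}X)^3=\operatorname{ad}(X^3)$ for every operator $X$. So the identity $\partial_x^3=4(x,x)\partial_x$ gives first $\operatorname{ad}_x^3=4(x,x)\operatorname{ad}_x$ and then $\rho(x)^3=4(x,x)\rho(x)$.

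By Lemma 2.1, $L_{u_x}$ therefore has only the eigenvalues $0$ and $1$ on $A/M_x$. Its generalized $\frac12$-eigenspace on $A$ is then $s(x\cdot x^\perp)$, of dimension at most 2. This space is a direct summand of the free $\Gamma$-module $A$. So its dimension is divisible by 3, and it is zero.

It follows that $\rho(y)s(x^2)=2s(x[y,x])=0$ for all $y$. Hence $\rho=0$, contradicting the injectivity of $\partial$.

Thus $A$ is simple over an algebraically closed field, and therefore central simple over any field. ∎

## 4. Root computations

In §§4–6, $G$ is admissible, $\kappa=\ell\kappa_0$ and $A=A(G,\ell)$. Fix a maximal torus $T$, with root system $\Phi$. A Chevalley basis gives
$$\mathfrak g=\mathfrak h\oplus\bigoplus_{\alpha\in\Phi}ke_\alpha,\qquad h_\alpha=[e_\alpha,e_{-\alpha}],$$
where the $h_\alpha$ span $\mathfrak h$, and
$$\kappa_0(e_\alpha,e_{-\alpha})=\nu_\alpha,\qquad \kappa_0(h_\alpha,h)=\nu_\alpha\alpha(h).$$
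Here $\nu_\alpha\in\{1,2,3\}$ is the squared length of a long root divided by that of $\alpha$. In simply laced types all roots count as long.

By admissibility, the $\nu_\alpha$, the nonzero Cartan integers and the nonzero Chevalley structure constants are all nonzero in $k$. The dimension $r$ of $\mathfrak h$ is the rank of the Cartan matrix over $k$. It equals $\operatorname{rank}G$, except that it is one less for $A_n$ with $p\mid n+1$ and for $E_6$ with $p=3$. So $r\geq2$, with equality only in types $A_2$, $B_2$ and $G_2$.

"Weight" always means weight of $T$. By (1),
$$s(hh')|_{\mathfrak h}=(h,\cdot)h'+(h',\cdot)h\qquad(h,h'\in\mathfrak h),\tag{6}$$
which is nonzero when $h$ and $h'$ are nonzero.

**Lemma 4.1.** *The roots induce pairwise distinct nonzero linear forms on $\mathfrak h$. The set $G\mathfrak h$ is dense in $\mathfrak g$.*

*Proof.* We have $\alpha(h_\alpha)=2\ne0$. Suppose that distinct roots $\alpha,\beta$ agree on $\mathfrak h$. Then the integers $\langle\alpha,\beta^\vee\rangle$ and $\langle\beta,\alpha^\vee\rangle$ both equal $2$ in $k$. So $\beta\neq-\alpha$, and one of these integers lies in $\{0,\pm1\}$. This forces $p=3$ and both integers to be $-1$.

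By admissibility, $\Phi$ then has rank at least 3. The roots in the plane of $\alpha,\beta$ form a system $A_2$ with base $\{\alpha,\beta\}$, and this extends to a base of $\Phi$. The Dynkin diagram is a tree, so a third simple root $\gamma$ is adjacent to exactly one of $\alpha,\beta$. Then $\alpha(h_\gamma)\ne\beta(h_\gamma)$, a contradiction.

For density, the map $G\times\mathfrak h\to\mathfrak g$ has surjective differential at $(1,h)$ whenever no root vanishes at $h$. ∎

**Lemma 4.2.** *Let $\alpha\in\Phi$ and $0\ne h\in\mathfrak h$.*

1. *$s(e_\alpha^2)=0$ if and only if $\alpha$ is long and $\ell=1$.*
2. *$s(he_\alpha)=0$ if and only if $\alpha$ is long, $\ell=1$ and $h\in kh_\alpha$.*

*Proof.* The operator $s(e_\alpha^2)$ kills $\mathfrak h$, agrees with $\operatorname{ad}_{e_\alpha}^2$ on $e_\gamma$ for $\gamma\ne-\alpha$, and satisfies
$$s(e_\alpha^2)e_{-\alpha}=2(\ell\nu_\alpha-1)e_\alpha.\tag{7}$$
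If $\alpha$ is long, then $\operatorname{ad}_{e_\alpha}^2e_\gamma=0$ for all $\gamma\ne-\alpha$. If $\alpha$ is short, there is a long root $\gamma$ with $\langle\gamma,\alpha^\vee\rangle\le-2$, and $\operatorname{ad}_{e_\alpha}^2e_\gamma=\pm2e_{\gamma+2\alpha}\neq0$. This proves part 1.

For $z\in\mathfrak h$ we have
$$s(he_\alpha)z=\big((h,z)-\tfrac12\alpha(h)\alpha(z)\big)e_\alpha.$$
So $s(he_\alpha)=0$ implies $h\in kh_\alpha$, and applying $\rho(e_\alpha)$ then gives $s(e_\alpha^2)=0$. Conversely, applying $\rho(e_{-\alpha})$ to $s(e_\alpha^2)=0$ gives $s(h_\alpha e_\alpha)=0$. ∎

**Lemma 4.3.** *Let $Z$ be the set of $x\in\mathfrak g$ for which the map $y\mapsto s(xy)$ is not injective. Outside the case $(A_2,1)$, the set $Z$ has codimension at least 2.*

*Proof.* The set $Z$ is a closed $G$-stable cone. For $0\ne h\in\mathfrak h$, the kernel of $y\mapsto s(hy)$ is $T$-stable. By (6) and Lemma 4.2, it is zero unless $\ell=1$ and $h\in kh_\alpha$ with $\alpha$ long.

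In that case the kernel is $ke_\alpha+ke_{-\alpha}$. Indeed, if $\gamma$ is long and $h_\gamma\in kh_\alpha$, then comparing norms gives $h_\gamma=\pm h_\alpha$, so $\gamma=\pm\alpha$ by Lemma 4.1.

In particular $Z\neq\mathfrak g$. Suppose $Z$ has a component of codimension one. This component is stable under $G\times\mathbb G_m$, so it is defined by a nonconstant homogeneous $G$-invariant polynomial $F$. The zero set of $F$ in $\mathfrak h$ has dimension at least $r-1$. Hence $r=2$, $\ell=1$, and $F(h_\alpha)=0$ for some long root $\alpha$.

The type is therefore $B_2$ or $G_2$. There is a root $\beta$ orthogonal to $\alpha$, and $\beta\pm\alpha$ are not roots. Put $x=h_\alpha+e_\beta$. The closure of $Tx$ contains $h_\alpha$, so $F(x)=0$. Thus $s(xy)=0$ for some $y\ne0$.

Write $y=\sum y_j$ in the $\mathbb Z$-grading given by $\beta^\vee$. The lowest nonzero component $y_j$ satisfies $s(h_\alpha y_j)=0$. So it is $y_0=c_+e_\alpha+c_-e_{-\alpha}$. The degree 2 part of $s(xy)=0$ reads
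$$s(e_\beta y_0)+s(h_\alpha y_2)=0.$$
Taking the components of weight $\beta\pm\alpha$ gives $c_\pm s(e_\beta e_{\pm\alpha})=0$. But (1) gives
$$s(e_\beta e_{\pm\alpha})e_{\mp\alpha}=e_\beta.\tag{8}$$
So $y_0=0$, a contradiction. ∎

## 5. Derivations

**Proposition 5.1.** *Outside the case $(A_2,1)$, the map $\operatorname{Lie}(G)\to\operatorname{Der}A$ is bijective.*

*Proof.* Let $D$ be a derivation of $A$.

**Step 1. There is a skew linear map $f$ on $\mathfrak g$ with $Ds(x^2)=2s(x\cdot fx)$ for all $x$.**

Let $h\in\mathfrak h$ be anisotropic. By Lemma 2.1, the eigenvalues of $L_{u_h}$ on $A/M_h$ have the form $\lambda(h)^2/4(h,h)$, with $\lambda$ a weight of $A$. Since $r\ge2$, none of the quadratic forms $2(h,h)-\lambda(h)^2$ vanishes identically on $\mathfrak h$. So for general $h$ none of these eigenvalues is $\frac12$. By Lemmas 2.1 and 4.1, the $\frac12$-eigenspace of $L_{u_x}$ is $s(x\cdot x^\perp)$ for all $x$ in a dense subset of $\mathfrak g$.

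Now $Du_x=2u_x\diamond Du_x$, so $Ds(x^2)\in s(x\cdot x^\perp)$ for those $x$. On $\mathfrak g\setminus Z$, the condition $Ds(x^2)\in s(x\cdot\mathfrak g)$ is given by the vanishing of minors. It therefore holds on all of $\mathfrak g\setminus Z$.

By Cramer's rule, the equation $Ds(x^2)=2s(x\cdot f(x))$ defines a morphism $f\colon\mathfrak g\setminus Z\to\mathfrak g$. By Lemma 4.3, $f$ extends to a polynomial map on $\mathfrak g$. It satisfies $f(cx)=cf(x)$, so it is linear. Finally $(x,fx)=0$ on a dense set, so $f$ is skew.

**Step 2. $Da=[f,a]$ for all $a\in A$.**

The form $\tau'(a,b)=\tau(Da,b)+\tau(a,Db)$ is symmetric and associative. For some $c\in k$ the form $\tau'-c\tau$ is degenerate. Its radical is an ideal, so $\tau'=c\tau$ by Theorem A.

The vectors $u_x$ and $Du_x$ lie in different eigenspaces of $L_{u_x}$, so $\tau'(u_x,u_x)=0$. Hence $c=0$. By (4),
$$((Da)y,y)=-\tau(a,Ds(y^2))=-2(ay,fy)=([f,a]y,y).$$
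Both $Da$ and $[f,a]$ are self-adjoint, so they are equal.

Taking $a=s(x^2)$ and using that $f$ is skew, we obtain
$$[f,\operatorname{ad}_x^2]=\operatorname{ad}_x\operatorname{ad}_{fx}+\operatorname{ad}_{fx}\operatorname{ad}_x.\tag{9}$$
Equivalently, $f$ is a derivation of the triple product $\{x,y,z\}=[x,[y,z]]+[y,[x,z]]$.

**Step 3. The space of skew solutions of (9) has dimension at most $\dim G$.**

This space is a $T$-module containing all $\operatorname{ad}_{e_\alpha}$. Let $f$ be a solution of weight $\mu$. There are three cases.

- If $\mu\notin\Phi\cup\{0\}$, then $f\mathfrak h=0$.
- If $\mu\in\Phi$, take $x=h\in\mathfrak h$ in (9) and apply it to $h'\in\mathfrak h$. This gives $\mu(h)^2fh'=\mu(h)\mu(h')fh$. So $f$ agrees on $\mathfrak h$ with a multiple of $\operatorname{ad}_{e_\mu}$.
- If $\mu=0$, take $x=h$ in (9) and apply it to $e_\alpha$. This gives $\alpha(h)\alpha(fh)=0$ for all $h$. So every root vanishes on $f\mathfrak h$, and $f\mathfrak h=0$.

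It thus suffices to show that the skew solutions with $f\mathfrak h=0$ form a space of dimension at most $\operatorname{rank}G$.

Such an $f$ commutes with every $\operatorname{ad}_h^2$. By Lemma 4.1, $fe_\alpha\in ke_\alpha+ke_{-\alpha}$. Since $f$ is skew, it follows that $fe_\alpha=c_\alpha e_\alpha$ with $c_{-\alpha}=-c_\alpha$. If $\alpha+\beta$ is a root, then
$$\{e_\alpha,e_\beta,h\}=(\alpha-\beta)(h)\,[e_\alpha,e_\beta]$$
is nonzero for some $h$, again by Lemma 4.1. So $c_{\alpha+\beta}=c_\alpha+c_\beta$. Hence $f$ is determined by the values $c_\alpha$ on the simple roots, as required.

**Step 4. Conclusion.**

Steps 1–3 give $\dim\operatorname{Der}A\le\dim G$. On the other hand, $\operatorname{Lie}(G)$ acts faithfully on $\mathfrak g$. Indeed, the kernel is $T$-stable, root vectors act nontrivially, and $\operatorname{Lie}(T)$ acts faithfully because $G$ is adjoint.

If $f\in\operatorname{Lie}(G)$ acts trivially on $A$, then $s(x\cdot fx)=0$ for all $x$. So $fx=0$ for $x\notin Z$, and $f=0$. ∎

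Put $H=\mathbf{Aut}\,A$. Recall that $\mathbf{Aut}(G)$ is smooth, with identity component $G$.

**Corollary 5.2.** *Outside the case $(A_2,1)$, the group scheme $H$ is smooth and $H^\circ=G$. Moreover $H=C\rtimes\mathbf{Aut}(G)$, where $C$ is the finite constant group of $G$-equivariant automorphisms of $A$.*

*Proof.* The kernel of $\mathbf{Aut}(G)\to H$ has zero Lie algebra. It is therefore finite étale and normal, and so is centralized by $G$. An automorphism of the adjoint group $G$ that commutes with all inner automorphisms is trivial. So the map is a closed embedding.

Now $\dim H\geq\dim G=\dim\operatorname{Lie}H$, so $H$ is smooth with $H^\circ=G$. Conjugation on $H^\circ$ gives a retraction $H\to\mathbf{Aut}(G)$. Its kernel meets $H^\circ$ trivially and equals $C$. ∎

## 6. Equivariant isomorphisms

**Proposition 6.1.** *Suppose $(G,\ell)$ is not $(A_2,1)$, and let $\phi\colon A(G,\ell)\to A(G,\ell')$ be a $G$-equivariant isomorphism of algebras. Then $\ell=\ell'$. Moreover $\phi=\mathrm{id}$, except that in the case $(B_2,1)$ there is at most one other possibility for $\phi$.*

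*Proof.* Primes denote objects of level $\ell'$. For a long root $\alpha$, the $2\alpha$-weight space of $A$ is $ks(e_\alpha^2)$. By Lemma 4.2, it follows that $\ell=1$ if and only if $\ell'=1$.

For $a$ of weight $\lambda$ and $h\in\mathfrak h$, formula (3) reads
$$a\diamond s(h^2)=\tfrac12\lambda(h)^2a+s(h\cdot a(h)),\qquad a(h)\in\mathfrak g_\lambda.\tag{10}$$
So $J=s(S^2\mathfrak h)$ is an ideal of the weight-zero subalgebra of $A$. By (6) and (10), restriction to $\mathfrak h$ identifies $J$ with the simple Jordan algebra of self-adjoint operators on $\mathfrak h$.

**Step 1. $\phi(J)=J'$.**

Suppose not. Both are simple ideals of the weight-zero subalgebra of $A'$, so $\phi(J)\diamond J'\subseteq\phi(J)\cap J'=0$. By (10) and (6), every element of $\phi(J)$ then kills $\mathfrak h$.

Fix a long root $\alpha$ and write $e=e_\alpha$, $\bar e=e_{-\alpha}$. Choose $0\ne z\in\mathfrak h$ with $\alpha(z)=0$, and put $w=s'(ze)$. By Lemma 4.2, $w\ne0$.

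There is $h\in\mathfrak h$ with
$$\alpha(h)=1\quad\text{and}\quad w\notin k\,\phi(s(he)).$$
If $\ell=1$, take $h=h_\alpha/2$, for which $s(he)=0$. If $\ell\neq1$, the map $h\mapsto\phi(s(he))$ is injective, so one of $h_\alpha/2$ and $h_\alpha/2+z$ works.

Put $a=\phi(s(h^2))$. It is self-adjoint of weight zero, so $a(e)=qe$ and $a(\bar e)=q\bar e$ for some $q\in k$. The operator $\rho(z)$ kills the weight spaces for $0$ and $\alpha$, and $a(z)=0$. So the polarization of (3) gives $a\diamond w=\frac q2w$. On the other hand, transporting (10) by $\phi$ gives
$$a\diamond w\in\tfrac12w+k\,\phi(s(he)).$$
Therefore $q=1$.

Put $b=\frac12\rho(e)^2a$. Since $\operatorname{ad}_e^2\bar e=-2e$ and $a(h_\alpha)=0$, we have $b(\bar e)=-2e$. Formula (3) gives $a\diamond s'(e^2)=b+s'(e^2)$. Transporting (10) with $\lambda=2\alpha$ gives $a\diamond s'(e^2)=2s'(e^2)$. So $b=s'(e^2)$.

Evaluating at $\bar e$ and using (7), we get $-2=2(\ell'-1)$. Thus $\ell'=0$, a contradiction.

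**Step 2. The restriction of $\phi$ to $J$.**

Every automorphism of the Jordan algebra of self-adjoint operators on $\mathfrak h$ is conjugation by an isometry. To recall why, use matrix units for an orthonormal basis. After composing with an isometry, the automorphism fixes all $E_{ii}$. It then multiplies each $E_{ij}+E_{ji}$ by a sign. After a diagonal isometry it also fixes all $E_{1j}+E_{j1}$, and so it fixes a generating set.

Hence there is $\psi\in O(\mathfrak h,\kappa_0)$ with
$$\phi(s(h^2))=\frac{\ell}{\ell'}\,s'((\psi h)^2)\qquad(h\in\mathfrak h).\tag{11}$$
By Lemma 4.1 the $G$-conjugates of $J$ span $A$. So $\phi$ is determined by $\pm\psi$.

Let $\alpha$ be any root and $h\in\ker\alpha$. Applying $\rho(e_\alpha)$ to (11) gives
$$\alpha(\psi h)\,s'(\psi h\cdot e_\alpha)=0.$$
A vector space is not the union of two proper subspaces. So Lemma 4.2 shows that $\psi$ preserves $\ker\alpha$, except possibly when $r=2$, $\ell=1$ and $\alpha$ is long.

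Whenever $\psi$ preserves $\ker\alpha$, we have $\psi h_\alpha=\pm h_\alpha$. Since $\psi$ is an isometry, two such roots that are not orthogonal give the same sign. There are now three cases.

- If $r\geq3$ or $\ell\ne1$, this applies to all roots. As $\Phi$ is irreducible, $\psi=\pm1$.
- In type $G_2$ at level one, $\mathfrak h$ has a basis $h_\beta,h_\gamma$ with $\beta,\gamma$ short and not orthogonal. Again $\psi=\pm1$.
- In the case $(B_2,1)$, $\mathfrak h$ has a basis $h_\beta,h_\gamma$ with $\beta,\gamma$ short and orthogonal. This leaves at most two possibilities for $\pm\psi$.

It remains to prove $\ell=\ell'$ when $\ell\neq1$. By (10), $s(h^2)$ and $s'(h^2)$ both act by $2\alpha(h)^2$ on the respective $2\alpha$-weight spaces, and these spaces are nonzero. So (11), with $\psi=\pm1$, forces $\ell=\ell'$. ∎

**Proposition 6.2.** *In the case $(B_2,1)$, the algebra $A$ has a $G$-equivariant automorphism of order 2.*

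*Proof.* Let $V$ be a quadratic space of dimension at least 5 with an orthonormal basis. Let $\mathfrak g=\mathfrak{so}(V)$ be the skew matrices, so $\kappa_0(x,y)=\frac12\operatorname{tr}(xy)$. With matrix products on the right side, (1) becomes
$$s(x^2)y=(xxy+yxx)+\big(\operatorname{tr}(xy)x-2xyx\big).\tag{12}$$
The first bracket depends linearly on the symmetric matrix $xx$. The $(i,j)$ entry of the second bracket is
$$-\sum_{m,n}(x_{ij}x_{mn}-x_{im}x_{jn}+x_{in}x_{jm})\,y_{mn},$$
so that bracket depends linearly on $x\wedge x\in\Lambda^4V$. Hence $A\subseteq P+Q$, where $P$ and $Q$ are $O(V)$-equivariant images of $S^2V$ and $\Lambda^4V$ in $\operatorname{End}\mathfrak g$.

Now let $\dim V=5$. The diagonal subgroup $\{\pm1\}^5$ of $O(V)$ grades $A$, $P$ and $Q$ by subsets of $\{1,\dots,5\}$, with symmetric difference as the group law. The degrees occurring in $P$ have size 0 or 2, and those in $Q$ have size 4. So
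$$A=A^+\oplus A^-,\qquad A^+=A\cap P,\quad A^-=A\cap Q.$$
This decomposition is $O(V)$-stable and orthogonal for $\tau$. Taking $x$ of rank 4 shows that $A^-\neq0$.

Consider the symmetric trilinear form $\tau(a\diamond b,c)$. It vanishes on $A^-\times A^-\times A^-$, because two 4-element subsets of a 5-element set have symmetric difference of size at most 2.

On $A^+\times A^+\times A^-$ it can be nonzero only in degrees $\{1,2\}$, $\{3,4\}$, $\{1,2,3,4\}$, up to renumbering. The transposition $(12)\in O(V)$ acts by $+1$ on the components of $P$ of the first two degrees. It acts by $-1$ on the component of $Q$ of the third degree. So the form vanishes there too.

The map acting by $\pm1$ on $A^\pm$ therefore preserves both $\tau$ and the trilinear form. It is thus an automorphism of $A$, and it commutes with $G=SO(V)$. ∎

**Proof of Theorem B.** Let $k$ be arbitrary. Whether a homomorphism of group schemes is an isomorphism can be checked over $\bar k$. Outside the two exceptions, the theorem therefore follows from Corollary 5.2 and Proposition 6.1.

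In the case $(B_2,1)$ we have $\mathbf{Aut}(G)=G$. By Propositions 6.1 and 6.2, the kernel of the retraction $H\to G$ is étale of order 2. It is hence constant, and $H=G\times\mathbb Z/2$.

In the case $(A_2,1)$, admissibility gives $p=0$ or $p\ge5=\mathsf h+2$. By [CG, Ex. 10.9], $A$ is then the Jordan algebra of a nondegenerate quadratic form in eight variables. Its automorphism group has dimension $28>\dim G$. ∎

**Proof of Corollary C.** An isomorphism $A(G,\ell)\to A(G',\ell')$ induces an isomorphism $G\to G'$ between the identity components of the automorphism groups. If we identify $G'$ with $G$ in this way, the algebra isomorphism becomes $G$-equivariant. Proposition 6.1, applied over $\bar k$, gives $\ell=\ell'$. The converse is clear.

For part 2, Theorem B shows that the twisted forms of $G$ and those of $A(G,\ell)$ are both classified by the Galois cohomology set $H^1(k,\mathbf{Aut}(G))$. The construction is functorial for isomorphisms, so it commutes with twisting. ∎

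## 7. Proof of Theorem D

Again let $k$ be algebraically closed, and let $\ell=1$.

We use the criterion of [DMO] that $A$ is unital if and only if $\mathrm{id}_{\mathfrak g}\in A$. Here is a short proof. If $\mathrm{id}\in A$, it is a unit by (3). If $a$ is a unit, then $\tau(a,u_x)=\tau(u_x,u_x)=\frac12$. By (4), $(ax,x)=(x,x)$ for all anisotropic $x$, so $a=\mathrm{id}$.

For an orthonormal basis $(h_i)$ of $\mathfrak h$, put $\omega=\frac12\sum s(h_i^2)$. It acts by $1$ on $\mathfrak h$ and by $\frac12\sum\alpha(h_i)^2=1/\nu_\alpha$ on each root space $ke_\alpha$ of $\mathfrak g$.

**Simply laced types and inadmissible groups.** If all roots occurring in $\mathfrak g$ are long, then $\omega=\mathrm{id}$. This includes $G_2$ in characteristic 3, where the short root vectors lie in $\operatorname{rad}\kappa_0$.

In the inadmissible cases we moreover have $\dim\mathfrak h=1$, so $s(S^2\mathfrak h)=k\,\mathrm{id}$. The set $G\mathfrak h$ is dense by the argument of Lemma 4.1. Hence $A=k$, as claimed in the introduction.

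**Type $B_n$.** Put $d_i(y)=E_{ii}y+yE_{ii}$. For $x=E_{ij}-E_{ji}$, formula (12) gives $s(x^2)=-(d_i+d_j)$. Using three distinct indices we get $d_i\in A$ for all $i$. Then $\mathrm{id}=\frac12\sum d_i\in A$.

**Types $C_n$, $F_4$ and admissible $G_2$.** Let $\Omega=\sum x_i^2$, where $(x_i)$ is an orthonormal basis of $\mathfrak g$. The Killing form is $2\mathsf h^\vee\kappa_0$, so $\sum\operatorname{ad}_{x_i}^2=2\mathsf h^\vee$ and
$$s(\Omega)=2(\mathsf h^\vee+1)\,\mathrm{id}.$$
Here $\mathsf h^\vee+1$ equals $n+2$, $10$ and $5$ respectively. If it is nonzero in $k$, then $A$ is unital.

Otherwise $\operatorname{tr}a=\tau(a,s(\Omega))=0$ for every $a\in A$. The trace of $\mathrm{id}$ is $n(2n+1)\equiv6\pmod p$, $52$ and $14$ respectively. In types $F_4$ and $G_2$ we have $p=5$, so $A$ has no unit. The same holds in type $C_n$ if $p\ge5$.

**Type $C_n$ with $p=3$ dividing $n+2$.** Here $n\geq4$. For the short root $\beta=\varepsilon_i-\varepsilon_j$ put
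$$a_{ij}=s(e_\beta e_{-\beta})-\tfrac14s(h_\beta^2).$$
Both terms send $h\in\mathfrak h$ to $\beta(h)h_\beta$, so $a_{ij}$ kills $\mathfrak h$. By (1) it acts on $e_{\pm\beta}$ by $2$.

Let $\gamma\ne\pm\beta$ be a root whose $\beta$-string has $m+1$ elements. The usual $\mathfrak{sl}_2$ formulas show that $a_{ij}$ acts on $e_\gamma$ by
$$\tfrac14\big(m(m+2)-2\langle\gamma,\beta^\vee\rangle^2\big).$$
This is $0$ for long $\gamma$. For short $\gamma$ it is $2$, $\frac14$ or $0$, according as $\gamma$ involves two, one or none of $\varepsilon_i,\varepsilon_j$.

Since $\frac14=1$ in $k$, we get $a_{ij}=\delta_i+\delta_j$, where $\delta_i$ is the projection onto the sum of the short root spaces involving $\varepsilon_i$. As before, each $\delta_i$ lies in $A$. Then $\mathrm{id}=\omega+\frac14\sum\delta_i\in A$.

**The dimension in type $E_8$.** The weight $0$ has multiplicity at least $36$ in $A$, by (6). Each of the 240 roots has multiplicity at least $7$, by Lemma 4.2. Each of the 2160 lattice vectors of norm 4 is a sum of two orthogonal roots, and so is a weight of $A$ by the computation (8). Thus
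$$\dim A\ge36+7\cdot240+2160=3876.$$
In characteristic zero the dimension is 3876 [CG, Prop. 7.2]. The map $2s$ is defined over $\mathbb Z$, so its rank cannot increase modulo $p$. ∎
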